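\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The reverse dual Loomis-Whitney inequality]{The constant in the reverse dual Loomis-Whitney inequality for centered convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a centered convex body $K\subseteq\R^n$, not necessarily symmetric, let $\tilde\Lambda(K)$ be the least constant such that
$$
|K|^{n-1}\leqslant\tilde\Lambda(K)\prod_{i=1}^n|K\cap w_i^\perp|
$$
for some orthonormal basis, and let $\tilde\Lambda(n)$ be its supremum over $K$. We prove that $1\leqslant\tilde\Lambda(n)\leqslant(5/4)^n$ and that $\tilde\Lambda(2)=1$. Both exponential rates improve on those given by the sharp bound for the isotropic constant $L_K$. We also prove that $\tilde\Lambda(K)\leqslant e^{C\omega}(\sqrt{2\pi}L_K)^n$, where $\omega$ is an explicit function of the inertia ellipsoid, and that the order of $\omega$ is optimal for every ellipsoid. It follows that, in high dimension, bodies of subexponential eccentricity satisfy $\tilde\Lambda(K)\leqslant1$, and that their exact exponential rate is $\sqrt{2\pi}/e$.
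\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\{e_i\}_{i=1}^n$ be an orthonormal basis of $\R^n$, $n\geqslant2$. The inequalities of Loomis and Whitney \cite{LW} and of Meyer \cite{M} say that every convex body $K\subseteq\R^n$ satisfies
$$
\frac{n!}{n^n}\prod_{i=1}^n|K\cap e_i^\perp|\leqslant|K|^{n-1}\leqslant\prod_{i=1}^n|P_{e_i^\perp}K|.
$$
Here $|\cdot|$ stands for volume in the appropriate dimension (and also for the Euclidean norm), and $P_H$ is the orthogonal projection onto $H$. We write $\mathcal K_c^n$ for the class of centered convex bodies, those with barycenter at the origin. The letters $c,C$ denote positive absolute constants which may change from line to line.

Both inequalities can be reversed if the basis is allowed to depend on the body. For projections this was studied by Campi, Gritzmann and Gronchi \cite{CGG} and by Koldobsky, Saroglou and Zvavitch \cite{KSZ}. For sections, Feng, Huang and Li \cite{FHL} raised the problem of estimating
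$$
\tilde\Lambda(K)=\min\frac{|K|^{n-1}}{\prod_{i=1}^n|K\cap w_i^\perp|},\qquad \tilde\Lambda(n)=\sup_{K\in\mathcal K_c^n}\tilde\Lambda(K),
$$
where the minimum runs over orthonormal bases. They showed that the supremum over symmetric planar bodies is $1$. Alonso-Guti\'errez and Brazitikos \cite{AB} proved that
\begin{equation}\label{eq:AB}
\tilde\Lambda(K)\leqslant(2\sqrt3L_K)^n,\qquad(\sqrt2L_n)^n\leqslant\tilde\Lambda(n)\leqslant(2\sqrt3L_n)^n,
\end{equation}
where $L_K$ is the isotropic constant and $L_n$ is its maximum in dimension $n$.

Since then, Klartag and Lehec \cite{KL} have shown that $L_n$ is bounded. According to a recent preprint of OpenAI \cite{O}, the maximum is attained at the simplex, so that $L_n$ increases to $1/e$. With this value, \eqref{eq:AB} places the limit points of $\tilde\Lambda(n)^{1/n}$ between $\sqrt2/e=0.520\ldots$ and $2\sqrt3/e=1.274\ldots$, and no further information on $L_n$ can narrow this interval. Our first theorem improves both of its ends.

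\begin{thm}\label{thm:main}
For every $n\geqslant2$,
$$
1\leqslant\tilde\Lambda(n)\leqslant\left(\frac54\right)^n.
$$
Furthermore, for every $K\in\mathcal K_c^n$ with $|K|=1$ there is $A\in SL(n)$ such that $|AK\cap\theta^\perp|\geqslant\frac45$ for all $\theta\in S^{n-1}$.
\end{thm}

The proof uses optimal transport from the Gaussian measure, following \cite{O} and the simplified approach of Kipp and Milman \cite{KM}. It does not use the main theorem of \cite{O}. The new point is to estimate sections through first absolute moments instead of variances, by means of a sharp $L_1$-$L_2$ inequality for Gaussian polynomials of degree two.

The lower bound comes from long boxes. Their isotropic constant is $1/(2\sqrt3)$, so the number $2\sqrt3$ in the first inequality of \eqref{eq:AB} cannot be lowered for all bodies at once. We next show that $\sqrt{2\pi}+o(1)$ suffices unless the inertia ellipsoid is extremely degenerate. Let $\sigma_1^2,\dots,\sigma_n^2$ be the eigenvalues of the covariance matrix of $K$, and put $s_k=\log\sigma_k$. Define
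$$
r(s)=\min\left\{r>0:\ \#\{k:|s_k-s|\leqslant r\}\geqslant r^{-2}\right\},\qquad\omega(K)=\sum_{k=1}^nr(s_k)^2.
$$
Roughly speaking, $\omega(K)$ counts the clusters formed by the $s_k$. It lies in $[1,n]$ and equals $1$ for isotropic bodies. In terms of the eccentricity $\kappa(K)=\max\sigma_k/\min\sigma_k$, we will see that
\begin{equation}\label{eq:omega}
\omega(K)\leqslant1+2n^{1/3}(\log\kappa(K))^{2/3}.
\end{equation}

\begin{thm}\label{thm:inertia}
For every $K\in\mathcal K_c^n$,
$$
\tilde\Lambda(K)\leqslant e^{C\omega(K)}\left(\sqrt{2\pi}L_K\right)^n.
$$
Furthermore, every positive definite matrix is the covariance matrix of a centrally symmetric convex body $K$ such that
$$
\tilde\Lambda(K)\geqslant e^{c\,\omega(K)}\left(\sqrt{2\pi}L_K\right)^n.
$$
\end{thm}

\begin{cor}\label{cor:rate}
{\rm(i)} If $K\in\mathcal K_c^n$ and $\omega(K)\leqslant cn$, then $\tilde\Lambda(K)\leqslant1$. In particular this holds if $n\geqslant C$ and $\kappa(K)\leqslant e^{cn}$.

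{\rm(ii)} If $\kappa_n\to\infty$ and $\log\kappa_n=o(n)$, then
$$
\lim_{n\to\infty}\sup\left\{\tilde\Lambda(K)^{1/n}:K\in\mathcal K_c^n,\ \kappa(K)\leqslant\kappa_n\right\}=\frac{\sqrt{2\pi}}e=0.922\ldots
$$
\end{cor}

The upper bound in (ii) is the only place where we use the inequality $L_K\leqslant1/e$ of \cite{O}. Finally, we solve the planar problem without assuming symmetry. Here \eqref{eq:AB} gives $\tilde\Lambda(2)\leqslant2/\sqrt3$.

\begin{thm}\label{thm:plane}
Every planar convex body has two perpendicular chords through its barycenter the product of whose lengths is at least its area. Consequently, $\tilde\Lambda(2)=1$.
\end{thm}

\begin{rmk}
We conjecture that $\tilde\Lambda(n)=1$ for all $n$. We have not been able to prove this, or even that $\tilde\Lambda(n)^{1/n}\to1$. By Corollary \ref{cor:rate}, a counterexample in high dimension would have exponentially large eccentricity.
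\end{rmk}

Section \ref{sec:prelim} collects the tools. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, Theorem \ref{thm:inertia} and Corollary \ref{cor:rate} in Section \ref{sec:inertia}, and Theorem \ref{thm:plane} in Section \ref{sec:plane}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be uniformly distributed on $K\in\mathcal K_c^n$. For $\theta\in S^{n-1}$ put
$$
N(\theta)=\frac{|K|}{|K\cap\theta^\perp|},\qquad\sigma(\theta)^2=\E\langle X,\theta\rangle^2.
$$
Thus $1/N(\theta)$ is the value at $0$ of the log-concave density of $\langle X,\theta\rangle$, and
\begin{equation}\label{eq:N}
\tilde\Lambda(K)=\frac1{|K|}\min\prod_{i=1}^nN(w_i),\qquad L_K^n=\frac1{|K|}\prod_{k=1}^n\sigma_k.
\end{equation}
All our lower bounds rest on the following implication, obtained by summing over an orthonormal basis:
\begin{equation}\label{eq:lower}
\log N(\theta)\geqslant\sum_k\theta_k^2t_k\ \text{ for all }\theta\in S^{n-1}\quad\Longrightarrow\quad\tilde\Lambda(K)\geqslant\frac{e^{t_1+\dots+t_n}}{|K|}.
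\end{equation}

By the inequalities of Hensley \cite{H}, in the form due to Fradelizi \cite{F},
\begin{equation}\label{eq:Hensley}
\sqrt2\,\sigma(\theta)\leqslant N(\theta)\leqslant2\sqrt3\,\sigma(\theta),\qquad N(\theta)\leqslant4\,\E|\langle X,\theta\rangle|.
\end{equation}
Since the constant $4$ is important for us, we include a proof of the last inequality. Let $Y$ be centered, with log-concave density $f$ and $f(0)=1$, and put $v_0^2=\E|Y|$. After a reflection, $f(y)\leqslant e^{-3\tau y}$ for some $\tau\geqslant0$, which forces $\tau v_0\leqslant\sqrt2/3$. Let $g(y)=(1+\tau y)^{-3}$ on the interval $[-b,a]$ described by $y=v/(1-\tau v)$, $|v|\leqslant v_0$, and let $g=0$ elsewhere. Since $yg\,dy=v\,dv$, the functions $f$ and $g$ have the same first moment on each half-line. Also $f\leqslant g$ on $[-b,a]$. Integrating $(f-g)(1-y/a)\leqslant0$ over $y>0$ and $(f-g)(1+y/b)\leqslant0$ over $y<0$, we get $1\leqslant\int g=2v_0$, as required.

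Let $\gamma$ be the standard Gaussian measure on $\R^n$. We write $Y=\sum_{k\geqslant0}Y_k$ for the decomposition of $Y\in L_2(\gamma)$ into Hermite components of degree $k$. If $\chi:\R^n\to\{-1,1\}$ is measurable and $0<\rho<1$, then
\begin{equation}\label{eq:Borell}
\sum_{k\geqslant1}\rho^k\|\chi_k\|_2^2\leqslant\frac2\pi\arcsin\rho.
\end{equation}
Indeed, by Borell's theorem \cite{Bor}, among functions with a given mean the left-hand side is largest for $\chi=\operatorname{sign}(x_1-t)$. For this function it equals $\frac2\pi\int_0^\rho e^{-t^2/(1+r)}(1-r^2)^{-1/2}dr$.

The following facts on transport can be found in \cite[Sections 2--4 and Appendix A]{KM} and \cite[Sections 2.2--2.4]{O}. Call a centered probability measure $\mu=e^{-V}dx$ \emph{regular} if $V$ is smooth and $\alpha I\leqslant\nabla^2V\leqslant\beta I$ for some $\alpha,\beta>0$. The Brenier map $T$ from $\gamma$ to $\mu$ maximizes $\E\langle T(x),x\rangle$ among transport maps. Its differential $J$ is smooth and symmetric, belongs to $H^1(\gamma)$, and satisfies
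\begin{equation}\label{eq:transport}
\beta^{-1/2}I\leqslant J\leqslant\alpha^{-1/2}I,\qquad h(\mu)=\frac n2\log(2\pi e)+\E\log\det J,
\end{equation}
where $h$ is the differential entropy and $\E$ refers to $\gamma$. We have $\E J=\E[T(x)\otimes x]$, and some linear image of $\mu$ has $\E J=I$ \cite[Lemma 2.1]{KM}.

At each point, let $\lambda_i$ be the eigenvalues of $J$ and let $C_{ijk}=\partial_kJ_{ij}$ be computed in an orthonormal eigenbasis. This tensor is symmetric in its three indices. Write $\Phi[a,b]=\frac{\Phi(a)-\Phi(b)}{a-b}$, with $\Phi[a,a]=\Phi'(a)$. Differentiating the Monge-Amp\`ere equation twice and integrating against $\Phi(J)$ gives, for every smooth $\Phi:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:test}
\E\tr\Phi(J)\geqslant\E\sum_{i,j,k}C_{ijk}^2\left(\frac{\Phi(\lambda_i)}{\lambda_j\lambda_k}+\frac{\Phi[\lambda_i,\lambda_j]}{\lambda_k}\right).
\end{equation}
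We use it in the following form, where matrices carry the Hilbert-Schmidt norm. The symmetrization in the proof is that of \cite[Section 2.4]{O}.

\begin{lemma}\label{lem:energy}
Let $F$ be smooth on $(0,\infty)$, with $(\lambda F'(\lambda))^2$ nondecreasing, and let $\Phi(\lambda)=\frac1\lambda\int_0^\lambda(tF'(t))^2dt$. Then $\E|\nabla F(J)|^2\leqslant\E\tr\Phi(J)$.
\end{lemma}

\begin{proof}
The function $G(\lambda)=\lambda\Phi(\lambda)$ is convex. After symmetrizing in $i,j$, the bracket in \eqref{eq:test} becomes $\frac{\lambda_i+\lambda_j}2G[\lambda_i,\lambda_j]/(\lambda_i\lambda_j\lambda_k)$. If $x\leqslant y\leqslant z$, then $G[x,y]\leqslant G[x,z]\leqslant G[y,z]$, while the numbers $\frac{x+y}2-z$, $\frac{x+z}2-y$, $\frac{y+z}2-x$ increase and add up to zero. By the symmetry of $C_{ijk}$, the sum therefore does not increase when $\frac{\lambda_i+\lambda_j}2$ is replaced by $\lambda_k$. The Cauchy-Schwarz inequality gives $F[a,b]^2\leqslant G[a,b]/(ab)$. It remains to recall that $|\nabla F(J)|^2=\sum C_{ijk}^2F[\lambda_i,\lambda_j]^2$.
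\end{proof}

\section{Proof of the reverse dual Loomis-Whitney inequality}\label{sec:main}

We first bound the entropy from below. The scheme is to choose a position adapted to a function of $J$ and to apply the Poincar\'e inequality to that function. It comes from \cite{O} and is also described in \cite[Section 5]{KM}. The next lemma is a variant of the normalization in \cite[Section 2.2]{O}.

\begin{lemma}\label{lem:position}
Let $\mu$ be regular and let $F:(0,\infty)\to\R$ be a smooth, concave, increasing bijection. There is a positive definite matrix $P$ such that the differential $J_P$ of the Brenier map $T_P$ from $\gamma$ to the image of $\mu$ under $P$ satisfies $\E F(J_P)=0$.
\end{lemma}

\begin{proof}
Put $c_1=\beta^{-1/2}$ and $c_2=\alpha^{-1/2}$, so that the covariance matrix of $\mu$ lies between $c_1^2I$ and $c_2^2I$. Consider $\mathcal F(P)=\E F(J_P)$ on the set $aI\leqslant P\leqslant bI$. On this set $c_1aI\leqslant J_P\leqslant c_2bI$, by \eqref{eq:transport}.

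The map $\mathcal F$ is continuous. Indeed, if $P_j\to P$, the maps $T_{P_j}$ are centered and uniformly Lipschitz, so they converge locally uniformly to $T_P$ by the uniqueness of the Brenier map. Hence $J_{P_j}\to J_P$ weakly in $L_2(\gamma)$. By \eqref{eq:transport}, $\E\log\det J_{P_j}\to\E\log\det J_P$. Since $\log\det$ is strongly concave on our range of matrices, the convergence is in norm.

Let $e$ be a unit vector. If $Pe=ae$, then $\E\langle J_Pe,e\rangle=\E\langle T_P,e\rangle\langle x,e\rangle\leqslant c_2a$. By Jensen's inequality $\langle\mathcal F(P)e,e\rangle\leqslant F(c_2a)$, and we fix $a$ so small that this is negative. If $Pe=be$, the Poincar\'e inequality gives
$$
c_1^2b^2\leqslant\E|J_Pe|^2\leqslant c_2b\,\E\langle J_Pe,e\rangle.
$$
Bounding $F$ from below by its chord over $[c_1a,c_2b]$, we see that $\langle\mathcal F(P)e,e\rangle>0$ once $b$ is large enough.

Let $\Pi$ truncate the eigenvalues of a symmetric matrix to $[a,b]$. Brouwer's theorem gives $P$ with $P=\Pi(P-\mathcal F(P))$. By the previous paragraph, $P-\mathcal F(P)$ has no eigenvalue below $a$ or above $b$. Thus $\mathcal F(P)=0$.
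\end{proof}

\begin{proposition}\label{prop:entropy}
If $\mu$ is regular and $\E J=I$, then $\E\log\det J\geqslant-0.33\,n$. In particular, $e^{h(\mu)/n}>2.971$.
\end{proposition}

\begin{proof}
We apply Lemmas \ref{lem:energy} and \ref{lem:position} with
$$
F(\lambda)=\sqrt\lambda+\frac12\log\lambda-\frac{71}{24},\qquad\Phi(\lambda)=\frac\lambda8+\frac{\sqrt\lambda}3+\frac14.
$$
Since $\E F(J_P)=0$, the Poincar\'e inequality yields $\E\tr(F^2-\Phi)(J_P)\leqslant0$. Writing $\lambda=e^{2u}$ and $k(u)=(2u-\frac{25}4)e^u+u^2+\frac{17}4u$, we have
$$
F(\lambda)^2-\Phi(\lambda)=\frac78\lambda-\frac{61}{12}\log\lambda+\left(\frac{71}{24}\right)^2-\frac14+k(u).
$$

We claim that $k>-6.316$. We have $k'=(1+e^u)\ell$, where $\ell(u)=2u-\frac{17}4\tanh\frac u2$ is odd, is convex on $[0,\infty)$, and has $\ell'(0)<0$. Its unique positive zero $u_0$ is less than $\frac78$, because $e^{7/8}<\frac{12}5$. Since $k(u_0)-k(-u_0)=2\int_0^{u_0}\ell(u)\sinh u\,du<0$, the minimum of $k$ is
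$$
k(u_0)=u_0^2+\frac94u_0-2e^{u_0}-\frac{17}4.
$$
The right-hand side is a concave function of $u_0\in[0,\frac78]$ and exceeds $-6.316$ at both endpoints. This proves the claim.

Hence $F^2-\Phi\geqslant\frac78\lambda-\frac{61}{12}\log\lambda+2.185$. With $m=\frac1n\E\tr J_P$ we obtain
$$
\frac1n\E\log\det J_P\geqslant\frac{21}{122}m+0.4298\geqslant\log m+1.4298-\log\frac{122}{21}\geqslant\log m-0.33.
$$
It remains to return to the original position. By the optimality of $T_P$,
$$
nm=\E\langle T_P(x),x\rangle\geqslant\E\langle PT(x),x\rangle=\tr P\geqslant n(\det P)^{1/n},
$$
while $\E\log\det J_P=\E\log\det J+\log\det P$ by \eqref{eq:transport}.
\end{proof}

We turn to first absolute moments. The following lemma is an equality for linear functions, and we prove it by the method of steepest descent.

\begin{lemma}\label{lem:quadratic}
If $Q$ is a real polynomial of degree at most two on $(\R^n,\gamma)$ with $\E Q=0$, then $\E|Q|\leqslant\sqrt{2/\pi}\,\|Q\|_2$.
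\end{lemma}

\begin{proof}
We may assume that $Q=\sum_i\big(a_ix_i+\frac{b_i}2(x_i^2-1)\big)$ and $\|Q\|_2=1$. For purely imaginary $z$ we have $\E e^{zQ}=e^{\psi(z)}$, where
$$
\psi(z)=\frac{z^2}2\sum_i\left(\frac{a_i^2}{1-b_iz}+b_i^2\int_0^1\frac{s\,ds}{1-sb_iz}\right)=\frac{z^2}2\int\frac{d\nu(b)}{1-bz}
$$
for a probability measure $\nu$ on an interval $[-B,B]$. Therefore
\begin{equation}\label{eq:Fourier}
\frac\pi2\E|Q|=\int_0^\infty\frac{1-\re e^{\psi(it)}}{t^2}\,dt=\im\int_0^{i\infty}\frac{e^{\psi(z)}-1}{z^2}\,dz.
\end{equation}
We show that the right-hand side is at most $\sqrt{\pi/2}$ for every such $\nu$. Since $\re\psi(it)\leqslant0$ and $|\psi(it)|\leqslant t^2/2$, dominated convergence allows us to assume that $\nu$ dominates a positive multiple of Lebesgue measure on $[-B,B]$.

The function $\psi$ is holomorphic near $0$ and in the upper half-plane. For $z=x+iy$ with $y>0$ and $|z|=r$,
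$$
\im\frac{\psi(z)}z>0,\qquad\frac{2\im\psi(z)}y=\int\frac{2x-br^2}{1-2bx+b^2r^2}\,d\nu(b).
$$
For fixed $r$, the last integrand has positive derivative in $x\in(-r,r)$. As $x\to r$ the integral tends to $r\int(2-br)(1-br)^{-2}d\nu(b)$, which is positive if $Br<1$ and equals $+\infty$ otherwise. Likewise, the limit as $x\to-r$ is negative. So the half-circle contains exactly one point $z(r)$ at which $\psi$ is real. This point depends smoothly on $r$, and $\psi'(z(r))\neq0$.

On the arc between $ir$ and $z(r)$ we have $y\re\psi<x\im\psi\leqslant0$. The integral of $(e^\psi-1)/z^2$ over this arc is thus $O(1/r)$, and we may move the path in \eqref{eq:Fourier} to the curve $z(r)$. Along this curve $\psi$ is negative, starts from $0$ and has nonvanishing derivative. Hence $\psi=-v^2/2$, with $v$ increasing from $0$. Put $\eta=-\im(1/z)=y/r^2$. Since $|1-bz|\geqslant y/r$ for real $b$, we have $v^2\leqslant r^3/y$, and so $\eta v\leqslant1$. Integrating by parts, with boundary terms $O(r)$ at $0$ and $O(1/r)$ at infinity, we find that \eqref{eq:Fourier} equals
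$$
-\int(1-e^{-v^2/2})\,d\eta=\int\eta ve^{-v^2/2}\,dv\leqslant\int_0^\infty e^{-v^2/2}\,dv=\sqrt{\frac\pi2}.
$$
This completes the proof.
\end{proof}

\begin{proposition}\label{prop:L1}
Let $q_k=k(3k-4)$. Every $Y\in L_2(\gamma)$ with $\E Y=0$ satisfies
$$
(\E|Y|)^2\leqslant0.677\Big(\|Y_1\|_2^2+\frac{13}{48}\sum_{k\geqslant2}q_k\|Y_k\|_2^2\Big).
$$
\end{proposition}

\begin{proof}
Choose $\chi$ with values $\pm1$ such that $|Y|=\chi Y$, and let $W_k=\|\chi_k\|_2^2$. For $Q=\chi_1+\chi_2$ we have $\|Q\|_2^2=\E\chi Q\leqslant\E|Q|$, so Lemma \ref{lem:quadratic} gives
$$
W_1+W_2\leqslant\frac2\pi.
$$
The sequence $q_k(4/5)^k$, $k\geqslant3$, is log-concave. It equals $\frac{192}{25}$ at $k=3$ and is larger at $k=23$. Also $q_k>1600$ for $k\geqslant24$. Hence $\frac1{q_k}\leqslant\frac{25}{192}(4/5)^k+\frac1{1600}$ for all $k\geqslant3$. Using \eqref{eq:Borell} with $\rho=\frac45$, we get
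\begin{align*}
\sum_{k\geqslant2}\frac{W_k}{q_k}&\leqslant\frac{W_2}4+\frac{25}{192}\left(0.5904-\frac45W_1-\frac{16}{25}W_2\right)+\frac{1-W_1-W_2}{1600}\\
&=0.0775+\left(\frac16-\frac1{1600}\right)(W_1+W_2)-\frac{13}{48}W_1\leqslant0.1833-\frac{13}{48}W_1.
\end{align*}
Thus $W_1+\frac{48}{13}\sum_{k\geqslant2}W_k/q_k\leqslant0.677$. Now apply the Cauchy-Schwarz inequality to $\E|Y|=\sum_{k\geqslant1}\E\chi_kY_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ have a regular law $\mu$. We claim that there is a positive definite matrix $M$ such that
\begin{equation}\label{eq:M}
4\,\E|\langle X,\theta\rangle|\leqslant|M\theta|\quad\text{for all }\theta\in\R^n,\qquad\det M\leqslant\left(\frac54\right)^ne^{h(\mu)}.
\end{equation}
The claim is invariant under linear maps, so we may assume that $\E J=I$. The Hermite components of $T$ then satisfy $T_0=0$ and $T_1(x)=x$. Lemma \ref{lem:energy} with $F(\lambda)=\lambda$ is the inequality $3\E|\nabla J|^2\leqslant\E|J|^2$ of \cite[Section 3]{KM}, which reads
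$$
3\sum_kk(k-1)\E|T_k|^2\leqslant\sum_kk\,\E|T_k|^2.
$$
Equivalently, the positive semidefinite matrix $B=\sum_{k\geqslant2}q_k\E[T_k\otimes T_k]$ has trace at most $n$. By Proposition \ref{prop:L1} applied to $Y=\langle T,\theta\rangle$, the first part of \eqref{eq:M} holds with $M=4\sqrt{0.677}\,(I+\frac{13}{48}B)^{1/2}$. The arithmetic-geometric mean inequality and Proposition \ref{prop:entropy} give
$$
(\det M)^{1/n}\leqslant4\sqrt{0.677\cdot\frac{61}{48}}<3.711<\frac54\cdot2.971<\frac54e^{h(\mu)/n},
$$
which proves the claim.

The uniform density on $K\in\mathcal K_c^n$ is the almost everywhere limit of regular densities with a common exponential majorant \cite[Appendix A.2]{KM}. Moments and entropies converge along this approximation. The corresponding matrices $M$ are bounded below by a positive multiple of $I$ and have bounded determinants, so a subsequence converges. Hence \eqref{eq:M} holds for $K$, with $e^{h}=|K|$. By \eqref{eq:Hensley}, $N(\theta)\leqslant|M\theta|$. Taking an eigenbasis of $M$ in \eqref{eq:N} gives $\tilde\Lambda(K)\leqslant(5/4)^n$. If $|K|=1$ and $A=(\det M)^{1/n}M^{-1}$, then $4\E|\langle AX,\theta\rangle|\leqslant\frac54$ on the sphere, and so $|AK\cap\theta^\perp|\geqslant\frac45$.

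For the lower bound, let $K$ be the centered box with sides $t,t^2,\dots,t^n$. The density of a sum of independent variables is bounded by the maximum of the density of any summand, so $N(\theta)\geqslant\max_j|\theta_j|t^j$. By \eqref{eq:lower}, it suffices to show that
$$
\Delta=\max_j\Big(\log|\theta_j|+\Big(j-\sum_kk\theta_k^2\Big)\log t\Big)
$$
has nonnegative lower limit whenever $t\to\infty$ and $\theta\to\theta^*$ in $S^{n-1}$. If $\theta^*$ has at least two nonzero coordinates, the last of them shows that $\Delta\to\infty$. Suppose that $\theta^*=\pm e_i$. If $|\theta_j|\geqslant t^{-1/2}$ for some $j>i$, then $\Delta\geqslant(\frac12-o(1))\log t$. Otherwise $\sum k\theta_k^2\leqslant i+n^2/t$, and the term $j=i$ gives $\Delta\geqslant-o(1)$. Thus $\tilde\Lambda(n)\geqslant1$.
\end{proof}

\begin{rmk}
When $\E J=I$, the covariance matrix is at most $I+B/4$. The same argument therefore gives
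\begin{equation}\label{eq:LK}
L_K\leqslant\frac{\sqrt{5/4}}{2.971}<0.377<\frac1{\sqrt{2\pi}}.
\end{equation}
This is weaker than the result of \cite{O}, and estimates of this quality are also reported in \cite[Section 5]{KM}. It is enough for Corollary \ref{cor:rate}(i).
\end{rmk}

\section{The dependence on the inertia ellipsoid}\label{sec:inertia}

Throughout this section the coordinate axes are the principal axes of inertia of $K$, and $r_k=r(s_k)$. Notice that $r_k\leqslant1$ and that $r(\cdot)$ is $1$-Lipschitz. We denote by $\beta_m=\Gamma(\frac m2)/(\sqrt\pi\,\Gamma(\frac{m-1}2))$ the density at $0$ of a coordinate of a uniform point of $S^{m-1}$. The log-convexity of $\Gamma$ gives $\beta_m^2\geqslant\frac{m-2}{2\pi}$.

We begin with a single cluster of axes. Here we use concentration on the sphere, as in the central limit problem for convex bodies \cite{ABP}.

\begin{lemma}\label{lem:cluster}
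Let $S\subseteq\{1,\dots,n\}$ and $t\in\R$ satisfy $|s_k-t|\leqslant2$ for all $k\in S$. Then $H=\operatorname{span}\{e_k:k\in S\}$ has an orthonormal basis $\{w_i\}$ such that
$$
\sum_i\log N(w_i)\leqslant\sum_{k\in S}\log(\sqrt{2\pi}\sigma_k)+C\Big(1+\sum_{k\in S}(s_k-t)^2\Big).
$$
\end{lemma}

\begin{proof}
By scaling we take $t=0$, and by \eqref{eq:Hensley} we may assume that $m=\dim H\geqslant3$. On the unit sphere of $H$, the function $g=1/N$ takes values in $[c,C]$.

It is also $C$-Lipschitz. To see this, let $p$ be the density of the projection of $X$ onto a plane in $H$. For perpendicular unit vectors $w,u$ in that plane, $g(w)=\rho(u)+\rho(-u)$, where $\rho(u)=\int_0^\infty p(ru)\,dr$. By Ball's theorem (\cite{Ba}, see \cite[Section 2.5]{BGVV}), $\rho$ is the radial function of a convex body. We have $\rho\leqslant C$. We also have $\rho\geqslant c$, because a centered planar log-concave density with covariance between $e^{-4}I$ and $e^4I$ is at least $c$ on the disc of radius $c$ \cite[Theorem 5.14]{LV}. Hence $\rho$ is $C$-Lipschitz, and so is $g$.

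The Poincar\'e inequality on the sphere now bounds the variance of $g$ by $C/m$. Therefore the mean of $\log g$ is at least $\log\bar g-C/m$, where $\bar g$ is the mean of $g$. By polar integration and Jensen's inequality,
$$
\bar g=\beta_m\E|P_HX|^{-1}\geqslant\Big(\frac{2\pi}{m-2}\sum_{k\in S}e^{2s_k}\Big)^{-1/2}.
$$
Moreover, $\frac m2\log(\frac1m\sum e^{2s_k})\leqslant\frac12\sum(e^{2s_k}-1)\leqslant\sum(s_k+Cs_k^2)$. So the required inequality holds on average over the orthonormal bases of $H$.
\end{proof}

For the lower bound we use products of ellipsoids. The next lemma is a quantitative form of the bisubharmonic comparison of Baernstein and Culverhouse \cite{BC}.

\begin{lemma}\label{lem:balls}
Let $\xi_j$ be a coordinate of a uniform point of $\sqrt{n_j+2}\,B_2^{n_j}$, where $4\leqslant n_j\leqslant7$, and let these variables be independent. If $p_j\geqslant0$ and $\sum p_j=1$, then the density of $\sum\sqrt{p_j}\,\xi_j$ at $0$ is at most $\frac1{\sqrt{2\pi}}-c\sum p_j^2$.
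\end{lemma}

\begin{proof}
For each $j$ put $d=n_j+2$, and let $Z_j$ consist of the first six coordinates of a uniform point of $\sqrt d\,S^{d-1}$. Let $R_j\geqslant0$ be such that $dR_j^2$ is chi-squared with $d$ degrees of freedom. Take all these variables independent. The first coordinate of $Z_j$ has the law of $\xi_j$, and $R_jZ_j$ is a standard Gaussian vector in $\R^6$. By rotation invariance, the density in question is $\beta_6\E\phi(\sum\sqrt{p_j}Z_j)$, where $\phi(x)=|x|^{-1}$. We replace the $Z_j$ by $R_jZ_j$ one at a time. It suffices to show that the $j$-th step increases the expectation by at least $cp_j^2$.

In $\R^6$ we have $\Delta^2\phi=9|x|^{-5}$ in the sense of distributions. For fixed $x$ let $u(t)=\E\phi(x+\sqrt tZ_j)$. Two applications of the divergence theorem in $\R^d$ give
$$
u''(t)=\frac d{4(d+2)}\,\E\Delta^2\phi(x+\sqrt tU),
$$
where $U$ consists of six coordinates of a vector with density proportional to $(d-|y|^2)_+$. (We apply this to mollifications of $\phi$, which increase to $\phi$ because it is superharmonic.) So $u$ is convex, and $u''\geqslant c(1+|x|)^{-5}$ on $(0,1)$. Since $\E R_j^2=1$ and $\E(1-R_j^2)_+^2\geqslant c$, we obtain
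$$
\E u(p_jR_j^2)\geqslant u(p_j)+cp_j^2(1+|x|)^{-5}.
$$
Finally, let $x$ be the sum of the other terms. It satisfies $\E|x|^2\leqslant6$, and taking expectations finishes the proof.
\end{proof}

For $\theta\in S^{n-1}$ we will write
$$
d_k=s_k-\log\sigma(\theta),\qquad\pi_k=\theta_k^2e^{2d_k},\qquad D(\theta)=\log\sigma(\theta)-\sum_k\theta_k^2s_k.
$$
Since $\sum\pi_k=1$,
\begin{equation}\label{eq:D}
D(\theta)=-\sum_k\theta_k^2d_k=\frac12\sum_k\theta_k^2(e^{2d_k}-1-2d_k)\geqslant\frac12\sum_k\theta_k^2\min\{1,d_k^2\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inertia}]
We group the axes by the greedy rule of Mettu and Plaxton \cite{MP}; the sum of such radii is used to estimate clustering costs in \cite{BCIS}. Go through the indices in order of increasing $r_k$. If an earlier center $j$ satisfies $|s_k-s_j|\leqslant2r_k$, attach $k$ to it. Otherwise declare $k$ a center.

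The intervals $[s_j-r_j,s_j+r_j]$ of the centers are disjoint, and each contains at least $r_j^{-2}$ of the points $s_k$. Each of these points has $r_k\geqslant r_j/2$. Otherwise $k$ would precede $j$, and some center preceding $j$ would lie within $r_j+2r_k<2r_j$ of $s_j$. It follows that there are at most $4\omega(K)$ centers. The sum of the squared distances from the $s_k$ to their centers is also at most $4\omega(K)$. Applying Lemma \ref{lem:cluster} to every group and using \eqref{eq:N}, we get the upper bound.

For the lower bound with $n\leqslant3$, take an ellipsoid: then $N(\theta)/\sigma(\theta)$ is a constant larger than $\sqrt{2\pi}$, $D\geqslant0$, and $\omega\leqslant3$. For $n\geqslant4$, write $n=\sum n_j$ with $4\leqslant n_j\leqslant7$, and let $K$ be the image of $\prod_j\sqrt{n_j+2}\,B_2^{n_j}$ under $\operatorname{diag}(\sigma_k)$. Apply Lemma \ref{lem:balls} with $p_j$ equal to the sum of the $\pi_k$ in the $j$-th factor. This gives
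\begin{equation}\label{eq:pointwise}
\log N(\theta)\geqslant\log\sqrt{2\pi}+\sum_k\theta_k^2s_k+D(\theta)+c\sum_k\pi_k^2.
\end{equation}
Let $\varrho=\min\{1,r(\log\sigma(\theta))\}$ and $S=\{k:|d_k|\leqslant\varrho/2\}$, so that $\#S<4/\varrho^2$. If $\sum_S\theta_k^2\leqslant\frac12$, then $D(\theta)\geqslant\varrho^2/16$ by \eqref{eq:D}. Otherwise $\sum_S\pi_k\geqslant\frac1{2e}$, and so $\sum\pi_k^2\geqslant\varrho^2/(16e^2)$. Since $r_k\leqslant\varrho+\min\{1,|d_k|\}$, in both cases
$$
\sum_k\theta_k^2r_k^2\leqslant2\varrho^2+4D(\theta)\leqslant C\Big(D(\theta)+\sum_k\pi_k^2\Big).
$$
By \eqref{eq:pointwise} we may therefore use \eqref{eq:lower} with $t_k=\log\sqrt{2\pi}+s_k+cr_k^2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Split $[\min s_k,\max s_k]$ into $q$ intervals of length $\delta=\log\kappa(K)/q$. If $s_k$ lies in an interval containing $m$ of the points, then $r_k^2\leqslant\max\{\delta^2,1/m\}$. Hence $\omega(K)\leqslant q+n\delta^2$, and the choice $q=1+\lfloor n^{1/3}(\log\kappa(K))^{2/3}\rfloor$ proves \eqref{eq:omega}. Now (i) follows from Theorem \ref{thm:inertia} and \eqref{eq:LK}. The upper bound in (ii) follows in the same way from $L_K\leqslant1/e$.

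For the lower bound in (ii) we stretch a regular simplex. The vectors
$$
u_k=\sqrt{\tfrac2{n+1}}\Big(\cos\tfrac{\pi k(i-1/2)}{n+1}\Big)_{i=1}^{n+1},\qquad1\leqslant k\leqslant n,
$$
form an orthonormal basis of $(1,\dots,1)^\perp\subseteq\R^{n+1}$. Let $E=(E_i)$ have independent standard exponential coordinates, let $Z=\sum E_i$, and put $s_k=\frac kn\log\kappa_n$. The vector $X$ with coordinates $e^{s_k}\sqrt{(n+1)(n+2)}\,\langle E,u_k\rangle/Z$ is independent of $Z$, and is uniform on a centered simplex $K$ with $\sigma_k=e^{s_k}$. Thus $\kappa(K)\leqslant\kappa_n$ and $L_K\to1/e$.

Given $\theta\in S^{n-1}$, let $a=\sum\theta_ke^{d_k}u_k$, a unit vector, and let $f$ be the density of $\langle E,a\rangle$. Since $\E Z^{-1}=1/n$, we have $\sigma(\theta)/N(\theta)\leqslant f(0)$. By \eqref{eq:lower} it suffices to prove that, for every sequence $\theta=\theta^{(n)}$,
\begin{equation}\label{eq:simplex}
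\liminf\Big(D(\theta)+\log\frac{N(\theta)}{\sigma(\theta)}\Big)\geqslant\log\sqrt{2\pi}.
\end{equation}
Let $R=\sqrt{\log\kappa_n}$, and let $a'$ be the part of the sum defining $a$ in which $|d_k|\leqslant R$. It has at most $2n/R+1$ terms, so $\|a'\|_\infty\leqslant\varepsilon:=(4/R+2/n)^{1/2}\to0$. Passing to a subsequence, assume that $|a'|^2\to\lambda$.

Fix $t\geqslant1$. We use $-2d\geqslant1+\log t-te^{2d}$ for $d\leqslant R$, and $-2d\geqslant-2Re^{-2R}e^{2d}$ for $d>R$. Both $\sum_{d_k>R}\theta_k^2$ and $\sum_{d_k<-R}\pi_k$ are at most $e^{-2R}$, so \eqref{eq:D} gives $2D(\theta)\geqslant1+\log t-t\lambda-o(1)$. Hence $\liminf D(\theta)\geqslant-\frac12\log\lambda$. If $\lambda=0$, then \eqref{eq:simplex} follows from \eqref{eq:Hensley}.

Suppose that $\lambda>0$, and let $I=\{i:|a_i|\leqslant\sqrt\varepsilon\}$. At most $1/\varepsilon$ indices lie outside $I$, so
$$
|a'|^2=\langle a,a'\rangle\leqslant\sqrt\varepsilon+|a'|\Big(\sum_{i\in I}a_i^2\Big)^{1/2}.
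$$
Thus $\sum_Ia_iE_i$ has variance at least $\lambda-o(1)$. After standardization it converges in law to a Gaussian, by Lindeberg's theorem. Its density is log-concave and therefore converges uniformly \cite[Proposition 2]{CS}. Adding the remaining independent terms does not increase the maximum of the density. So $\limsup f(0)\leqslant(2\pi\lambda)^{-1/2}$, which proves \eqref{eq:simplex}.
\end{proof}

\section{The planar case}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $K\in\mathcal K_c^2$, with gauge $\|\cdot\|_K$. Rotate it so that $\|v\|_K+\|-v\|_K$ attains its maximum over the unit circle at $e_1$. Let $[-a_-,a_+]$ be the horizontal chord through the origin and let $a=a_++a_-$. We will show that $|K|\leqslant a\,|K\cap e_1^\perp|$. Together with the lower bound in Theorem \ref{thm:main}, this proves the theorem.

Choose $\xi_\pm$ in the polar body of $K$ with $\langle\xi_\pm,\pm e_1\rangle=1/a_\pm$. By the choice of $e_1$ we have $|\xi_+-\xi_-|\leqslant\langle\xi_+-\xi_-,e_1\rangle$, so $\xi_+$ and $\xi_-$ have the same second coordinate, say $-\tau$. Hence
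$$
K\subseteq\{(x,y):-a_-(1+\tau y)\leqslant x\leqslant a_+(1+\tau y)\}.
$$
If $\tau=0$, the length $\ell(x)$ of the vertical chords is concave on $[-a_-,a_+]$ and $\int x\ell(x)\,dx=0$. The inequalities of Jensen and Cauchy-Schwarz then give $\ell(0)\geqslant\int\ell^2/\int\ell\geqslant|K|/a$.

If $\tau\neq0$, replace $K$ by its image under $(x,y)\mapsto(x/a,1+\tau y)$. The new body has barycenter $(0,1)$ and is of the form
$$
K=\{(uz,z):u\in I,\ r(u)\leqslant z\leqslant R(u)\},
$$
where $I$ is an interval of length $1$ and $0\leqslant r\leqslant1\leqslant R$. We must prove that $R(0)-r(0)\geqslant|K|$. Put
$$
s=1-\frac rR,\qquad k=s-\frac{s^2}2,\qquad g=s-s^2+\frac{s^3}3.
$$
The area element is $z\,dz\,du$, so the position of the barycenter gives
\begin{equation}\label{eq:moments}
|K|=\int_IR^2k\,du=\int_IR^3g\,du,\qquad\int_IuR^3g\,du=0.
\end{equation}
Let $P=\int_IR^2g\,du$, and let $\E$ now denote integration against the probability measure $R^2g\,du/P$.

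The set $\{(u,t):t>0,\ (u,1)\in tK\}$ is convex. Hence $1/R$ is convex, and $1/r$ is concave unless $r\equiv0$. Jensen's inequality for the centered probability measure $R^3g\,du/|K|$ yields
$$
\frac1{R(0)}\leqslant\frac P{|K|},\qquad\frac1{r(0)}\geqslant\frac P{|K|}\,\E\frac1{1-s}\geqslant\frac P{|K|(1-\E s)}.
$$
Therefore $R(0)-r(0)\geqslant|K|\,\E s/P$, and this also holds when $r\equiv0$. It remains to show that $\E s\geqslant P$.

By H\"older's inequality and \eqref{eq:moments},
$$
P^3(\E g^{-1/3})^3=\Big(\int_IR^2g^{2/3}du\Big)^3\leqslant|K|^2=P^2\Big(\E\frac kg\Big)^2.
$$
On the other hand, $k^2\leqslant sg$. As functions of $s\in(0,1]$, $g^{-1/3}$ decreases and $s^{1/2}g^{-1/6}$ increases. Chebyshev's correlation inequality and then the Cauchy-Schwarz inequality give
$$
\E\frac kg\leqslant\E\big[g^{-1/3}\cdot s^{1/2}g^{-1/6}\big]\leqslant\E g^{-1/3}\;\E\big[s^{1/2}g^{-1/6}\big]\leqslant(\E s)^{1/2}(\E g^{-1/3})^{3/2}.
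$$
The last two displays imply $P\leqslant\E s$.
\end{proof}

\end{document}
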